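# A short proof of the pole-shifting theorem for the random phase approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carvalho Corso, Dupuy and Friesecke proved that the density-density response function in the random phase approximation (RPA) is meromorphic below the ionization threshold, with simple real poles that are shifted forward from those of the reference system. We give a short, self-contained proof. We write the reference response as $-b(1-z^2G)^{-1}b^*$ with $b$ and $G\ge0$ bounded. Solving the Dyson equation replaces $(b,G)$ by $(bR,RGR)$ for an explicit contraction $R$, and the theorem follows from one dimension count. The count shows that the shift is strict. We also recover the well-posedness theorem and the formula for the ranks of the poles.

## 1. The theorem

Let $X=L^1(\mathbb R^3)\cap L^2(\mathbb R^3)$ and $Y=L^2(\mathbb R^3)+L^\infty(\mathbb R^3)$, with their usual norms. Then $X\subset L^2\subset Y$, and the pairing $\langle v,\rho\rangle=\int\bar v\rho$ satisfies $|\langle v,\rho\rangle|\le\|v\|_Y\|\rho\|_X$. For a bounded operator $b$ from a Hilbert space to $X$, define $b^*$ on $Y$ by $\langle b^*v,u\rangle=\langle v,bu\rangle$.

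Let $H$ be a self-adjoint operator on $\mathcal H_N=\bigwedge^NL^2(\mathbb R^3)$, bounded below. We assume that:

- $E_0=\inf\sigma(H)$ is a simple isolated eigenvalue, with normalized eigenvector $\Psi_0$;
- the density $\rho_{\Psi_0}$ is bounded, where $\rho_\Phi(r)=N\int|\Phi(r,r_2,\dots,r_N)|^2\,dr_2\cdots dr_N$.

This covers every Hamiltonian allowed in [1]. Put
$$
\Omega=\inf\sigma_{\rm ess}(H)-E_0\in(0,\infty],\qquad 
\mathcal D_\Omega=\mathbb C\setminus\{\omega\in\mathbb R:|\omega|\ge\Omega\}.
$$
Define $S:\mathcal H_N\to X$ by
$$
(S\Phi)(r)=N\int(\overline{\Psi_0}\,\Phi)(r,r_2,\dots,r_N)\,dr_2\cdots dr_N .
$$
As in [1, Theorem 1.2], the density-density response function of $H$ is
$$
\chi_0(t)=-2S\sin\big(t(H-E_0)\big)S^*\in\mathcal B(Y,X),\qquad t\ge0 .
$$

Let $F\rho=|\cdot|^{-1}*\rho$ be the Hartree operator, and let $J\rho=\pi^{-3/2}|\cdot|^{-2}*\rho$ be its square root. The RPA response function $\chi$ is the strongly continuous solution of the Dyson equation
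$$
\chi(t)=\chi_0(t)+\int_0^t\chi_0(t-s)F\chi(s)\,ds. \tag{1}
$$
Its Fourier transform is $\widehat\chi(z)=\int_0^\infty e^{izt}\chi(t)\,dt$, initially for large $\operatorname{Im}z$. Operator-valued integrals are strong integrals. Section 3 checks that these objects are well defined.

As in [1], an operator family is *meromorphic* if it is holomorphic apart from isolated poles whose principal parts have coefficients of finite rank. At a simple pole $\omega$, $\operatorname{rank}_\omega$ denotes the rank of the residue. At a regular point it is $0$.

**Theorem 1.**

**(i)** *The functions $\widehat\chi_0$ and $\widehat\chi$ extend to meromorphic families $\mathcal D_\Omega\to\mathcal B(Y,X)$. Their poles are simple and lie in $(-\Omega,\Omega)\setminus\{0\}$.*

**(ii)** *For $0<\omega<\Omega$,*
$$
\sum_{|\nu|\le\omega}\operatorname{rank}_\nu\widehat\chi\ \le\ \sum_{|\nu|<\omega}\operatorname{rank}_\nu\widehat\chi_0 .
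$$

**(iii)** *Let $0<|\omega|<\Omega$, let $V=JS\ker(H-E_0-|\omega|)$, and let $P$ be the orthogonal projection of $L^2(\mathbb R^3)$ onto $V^\perp$. Then $PJ\widehat\chi_0(z)JP$ extends holomorphically to $z=\omega$, and*
$$
\operatorname{rank}_\omega\widehat\chi=\dim\{f\in L^2(\mathbb R^3):PJ\widehat\chi_0(\omega)JPf=f\}.
$$
*If $\omega$ is not a pole of $\widehat\chi_0$, then $P=1$.*

Parts (i) and (ii) contain the main theorem of [1], Theorem 1.2, which has $|\nu|<\omega$ in both sums. To see the difference, list the positive poles of $\widehat\chi_0$ as $\omega_1\le\omega_2\le\cdots$ and those of $\widehat\chi$ as $\omega'_1\le\omega'_2\le\cdots$, repeated according to rank. Part (ii) says that whenever $\omega'_k$ exists, so does $\omega_k$, and $\omega_k<\omega'_k$ *strictly*.

Part (iii) is [1, Theorem 1.4]. The definition of $V$ is misprinted in the arXiv statement of that theorem; ours is the space used in its proof.

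## 2. Earlier work and what is new

**The original proof.** Carvalho Corso, Dupuy and Friesecke [1] invert $1-J\widehat\chi_0(z)J$. This family is nonlinear in $z^2$ and has poles of its own. Their proof uses a resolvent estimate near the real axis, perturbation theory for Riesz projections, and a Schur complement expansion at each reference pole. It then tracks eigenvalue branches across these poles and transfers the conclusions back to $\widehat\chi$.

**The Casida operator.** The simplest earlier route we know goes through Carvalho Corso's operator version [2] of the Casida matrix [3]. In the notation of Section 4, he proves
$$
\widehat\chi(z)=BA^{1/2}(z^2-\mathcal C)^{-1}A^{1/2}B^*,\qquad \mathcal C=A^2+A^{1/2}B^*FBA^{1/2},
$$
and determines the maximal meromorphic extension. His results also cover kernels that are not positive, which we do not treat. Parts (ii) and (iii) are not among his main results, but the forward shift can be deduced from this formula by min–max, once the states invisible to the density are removed.

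Here both $\mathcal C$ and the outer factors $A^{1/2}$ are unbounded. One must construct $\mathcal C$ by the KLMN theorem, prove that the sandwiched resolvent is bounded, and justify the formula for these unbounded operators.

Dupuy, Letournel and Levitt [4] study the response function through a linearized Hamiltonian system for the orbitals, with different aims, notably resonances.

**What is new.** Our contribution is the proof. It rests on the identity
$$
\widehat\chi(z)=-(bR)(1-z^2RGR)^{-1}(bR)^*,\qquad R=(1+b^*Fb)^{-1/2},
$$
in which every operator is bounded. It follows directly from the resolvent identity.

Compared with [2], there is no form sum to construct, no domain to track, and no sandwiched resolvent to bound. Compared with [1], there are no estimates near the real axis and no eigenvalue branches, and common poles of $\widehat\chi_0$ and $\widehat\chi$ need no separate treatment. The only spectral tool in the proof of Theorem 1 is the spectral theorem.

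The link with [2] is that $\mathcal C^{-1}=(RA^{-1})^*(RA^{-1})$, whereas $RGR=(RA^{-1})(RA^{-1})^*$. Inverting $\mathcal C$ and exchanging the two factors is what removes the unbounded outer factors.

The strict inequality in (ii) is not stated in [1], although it can be extracted from the counting there. Section 6 gives two further consequences of the identity, which are not needed for Theorem 1.

The underlying ideas are classical. The dimension count is Rayleigh's principle that added stiffness raises frequencies [5], in the congruence form familiar from Ostrowski [6]. Discarding invisible eigenvectors is standard in linear systems theory. The proof of (iii) is a Birman–Schwinger substitution.

## 3. Preliminaries

### 3.1. The operators $S$, $J$ and $F$

By Cauchy–Schwarz, $|S\Phi|^2\le\rho_{\Psi_0}\rho_\Phi$ pointwise. Since $\int\rho_\Phi=N\|\Phi\|^2$,
$$
\|S\Phi\|_1\le N\|\Phi\|,\qquad \|S\Phi\|_2^2\le N\|\rho_{\Psi_0}\|_\infty\|\Phi\|^2 .
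$$
Thus $S:\mathcal H_N\to X$ is bounded, $\chi_0$ is strongly continuous, and $\|\chi_0(t)\|\le m:=2\|S\|^2$.

The kernel $j=\pi^{-3/2}|\cdot|^{-2}$ lies in $L^1+L^2$. By Young's inequality, $J$ is bounded from $X$ to $L^2$ and from $L^2$ to $Y$. By Fubini, these two maps are adjoint to each other. We use the classical facts that $j*j=|\cdot|^{-1}$ and that $j$ has Fourier transform $\sqrt{4\pi}/|k|$ [7, §§5.9–5.10]. They show that $F=JJ:X\to Y$ is bounded and that $J$ is injective on $X$.

### 3.2. Well-posedness of the Dyson equation

Let $\mathcal A$ be the space of strongly continuous maps $[0,\infty)\to\mathcal B(Y,X)$. Its elements are locally bounded in norm, by the uniform boundedness principle. It is an associative algebra under the product
$$
(\alpha\beta)(t)=\int_0^t\alpha(t-s)F\beta(s)\,ds .
$$
If $\|\alpha(s)\|\le a$ on $[0,t]$, induction gives $\|\alpha^{n+1}(t)\|\le a(a\|F\|t)^n/n!$. So, after adjoining a unit to $\mathcal A$, every $1-\alpha$ has the two-sided inverse $\sum_{n\ge0}\alpha^n$.

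Equation (1) reads $(1-\chi_0)(1+\chi)=1$. For any $\chi_0\in\mathcal A$ it therefore has the unique solution $\chi=\sum_{n\ge1}\chi_0^n$ in $\mathcal A$. The solution map is a bijection of $\mathcal A$, with inverse $\chi\mapsto1-(1+\chi)^{-1}$. This proves [1, Theorem 1.1].

For our $\chi_0$, the series gives $\|\chi(t)\|\le me^{m\|F\|t}$. Transforming (1), we obtain
$$
\widehat\chi(z)=\widehat\chi_0(z)+\widehat\chi_0(z)F\widehat\chi(z),\qquad\operatorname{Im}z>m\|F\|. \tag{2}
$$
This equation determines $\widehat\chi(z)$ uniquely, because $\|\widehat\chi_0(z)F\|\le m\|F\|/\operatorname{Im}z<1$.

### 3.3. Reading off poles

For a bounded self-adjoint operator $M$, write $\{M<0\}$, $\{M\le0\}$ and $\{M>0\}$ for the corresponding spectral subspaces.

**Lemma 2.** *Let $G\ge0$ be a bounded operator on a Hilbert space $\mathcal K$, let $b:\mathcal K\to X$ be bounded, and put $M_z=1-z^2G$. Suppose that $\dim\{M_\omega\le0\}<\infty$ for all $0<\omega<\Omega$. Then $-bM_z^{-1}b^*$ is meromorphic on $\mathcal D_\Omega$. Its poles are simple, real and nonzero, and its rank at $\omega\in(-\Omega,\Omega)$ is $\dim b(\ker M_\omega)$.*

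*Proof.* Since $G\ge0$, the operator $M_z$ is invertible for $z=0$ and for $z\notin\mathbb R$. Fix $0<|\omega|<\Omega$. By hypothesis, the spectrum of $G$ above $\Omega^{-2}$ consists of isolated eigenvalues of finite multiplicity. So the orthogonal projection $\Pi$ onto $\ker M_\omega$ has finite rank, possibly zero, and $M_\omega$ is boundedly invertible on $(\ker M_\omega)^\perp$. Hence, for $z\neq\omega$ near $\omega$,
$$
M_z^{-1}=\frac{\omega^2}{\omega^2-z^2}\,\Pi+Q(z). \tag{3}
$$
Here $Q(z)$ is the inverse of $M_z$ on $(\ker M_\omega)^\perp$, extended by zero, and it is holomorphic at $\omega$.

The residue of $-bM_z^{-1}b^*$ is therefore $\frac\omega2CC^*$, where $C=b\Pi$. Its range lies in $\operatorname{ran}C$. It equals $\operatorname{ran}C$, because already $CC^*(L^2)=\operatorname{ran}C$ for the finite-rank Hilbert space operator $C:\mathcal K\to L^2$. ∎

## 4. Proof of Theorem 1(i) and (ii)

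### Step 1. Write $\widehat\chi_0$ with bounded operators

Let $\mathcal Z$ be the closed span of $\Psi_0$ and of all eigenvectors of $H$ annihilated by $S$. Being spanned by eigenvectors, $\mathcal Z$ reduces $H$. Moreover, $S\sin(t(H-E_0))$ vanishes on $\mathcal Z$. Put
$$
\mathcal K=\mathcal Z^\perp,\qquad A=(H-E_0)|_{\mathcal K},\qquad B=\sqrt2\,S|_{\mathcal K}.
$$
Then $\chi_0(t)=-B\sin(tA)B^*$. Since $E_0$ is simple and isolated, $A\ge\delta$ for some $\delta>0$. We may therefore define the bounded operators
$$
G=A^{-2},\qquad M_z=1-z^2G,\qquad b=BA^{-1/2},\qquad T=Jb:\mathcal K\to L^2 .
$$
For $\lambda>0$ and $\operatorname{Im}z>0$,
$$
\int_0^\infty e^{izt}\sin(\lambda t)\,dt=\frac{\lambda^{-1}}{1-z^2\lambda^{-2}} .
$$
The spectral theorem thus gives
$$
\widehat\chi_0(z)=-bM_z^{-1}b^*. \tag{4}
$$

The choice of $\mathcal K$ ensures that, for real $\omega\ne0$,
$$
M_\omega u=0\ \text{ and }\ Tu=0\quad\Longrightarrow\quad u=0. \tag{5}
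$$
Indeed, $M_\omega u=0$ means $Au=|\omega|u$, and then $Tu=\sqrt{2/|\omega|}\,JSu$. Since $J$ is injective, $Tu=0$ forces $Su=0$. Hence $u\in\mathcal Z\cap\mathcal K=\{0\}$.

For $0<\omega<\Omega$, the space $\{M_\omega\le0\}$ is the spectral subspace of $A$ for $(0,\omega]$. It is finite-dimensional by the definition of $\Omega$. So Lemma 2 proves (i) for $\widehat\chi_0$. By (5), $b$ is injective on $\ker M_\omega$, and therefore
$$
\operatorname{rank}_\omega\widehat\chi_0=\dim\ker M_\omega,\qquad 0<|\omega|<\Omega . \tag{6}
$$

### Step 2. Solve the Dyson equation

We have $b^*Fb=T^*T\ge0$. Put $R=(1+T^*T)^{-1/2}$ and $G'=RGR\ge0$. Then
$$
M'_z:=1-z^2G'=R\,(M_z+T^*T)\,R. \tag{7}
$$
For $z\notin\mathbb R$, the operator $M_z+T^*T$ therefore has the bounded inverse $U=R(M'_z)^{-1}R$. The resolvent identity reads
$$
U=M_z^{-1}-M_z^{-1}\,b^*Fb\,U .
$$
Multiply by $-b$ on the left and by $b^*$ on the right. By (4), the result says that $-bUb^*$ solves (2). By uniqueness,
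$$
\widehat\chi(z)=-(bR)(M'_z)^{-1}(bR)^*,\qquad\operatorname{Im}z>m\|F\|. \tag{8}
$$

### Step 3. Count dimensions

We claim that, for $0<\omega<\Omega$,
$$
\dim\{M'_\omega\le0\}\le\dim\{M_\omega<0\}. \tag{9}
$$
The right side is finite. If (9) failed, there would be a nonzero $x\in\{M'_\omega\le0\}$ such that $u=Rx$ is orthogonal to $\{M_\omega<0\}$. By (7),
$$
0\ge\langle x,M'_\omega x\rangle=\langle u,M_\omega u\rangle+\|Tu\|^2 .
$$
The vector $u$ lies in the spectral subspace on which $M_\omega\ge0$. So both terms on the right vanish, which gives $M_\omega u=0$ and $Tu=0$. By (5), $u=0$. This contradicts $x\ne0$ and proves (9).

By (9), Lemma 2 applies to the pair $(bR,G')$. Hence (8) extends $\widehat\chi$ meromorphically to $\mathcal D_\Omega$, with simple, real, nonzero poles. This proves (i).

The lemma also gives $\operatorname{rank}_\nu\widehat\chi\le\dim\ker M'_\nu$. Decomposing the two finite-dimensional spaces in (9) into eigenspaces of $G'$ and $G$, and using (6), we obtain
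$$
\sum_{0<\nu\le\omega}\operatorname{rank}_\nu\widehat\chi\ \le\ \dim\{M'_\omega\le0\}\ \le\ \dim\{M_\omega<0\}\ =\sum_{0<\nu<\omega}\operatorname{rank}_\nu\widehat\chi_0 .
$$
Both transforms are even in $z$ and regular at $0$, so (ii) follows. ∎

## 5. Proof of Theorem 1(iii)

Fix $0<|\omega|<\Omega$. The eigenspace $\ker(H-E_0-|\omega|)$ is the sum of its parts in $\mathcal K$ and in $\mathcal Z$. The first part is $\ker M_\omega$. On the second part $S$ vanishes, because $S\sin(t(H-E_0))$ does for every $t$. Hence
$$
V=T(\ker M_\omega).
$$
By (6), $P=1$ if $\omega$ is not a pole of $\widehat\chi_0$. In all cases $PT\Pi=0$, so (3) and (4) give
$$
PJ\widehat\chi_0(z)JP=-PTQ(z)T^*P, \tag{10}
$$
which is holomorphic at $\omega$.

Let $\mathcal E=\ker(M_\omega+T^*T)$. By (7), $\mathcal E=R\ker M'_\omega$. By (5), $T=Jb$ is injective on $\mathcal E$, and hence so is $b$. Lemma 2 applied to (8) gives
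$$
\operatorname{rank}_\omega\widehat\chi=\dim b\mathcal E=\dim\ker M'_\omega=\dim T\mathcal E. \tag{11}
$$

It remains to identify $T\mathcal E$. A function $f\in L^2$ belongs to it exactly when some $u\in\mathcal K$ satisfies
$$
M_\omega u=-T^*f,\qquad Tu=f .
$$
The first equation is solvable exactly when $T^*f\perp\ker M_\omega$, that is, when $Pf=f$. Its solutions then form the set $-Q(\omega)T^*f+\ker M_\omega$. One of them satisfies $Tu=f$ exactly when $f+TQ(\omega)T^*f\in V$, that is, when $Pf=-PTQ(\omega)T^*f$.

Together, these two conditions are equivalent to $f=-PTQ(\omega)T^*Pf$. By (10) and (11), this proves (iii). ∎

## 6. Two complements

The first complement shows that the Fourier integral of $\chi$ converges on the whole upper half-plane. Boundedness of $\chi$ in time is known from [2]. Here we obtain it with the same constant $m=2\|S\|^2$ as for $\chi_0$.

**Proposition 3.** *For all $t\ge0$, $\|\chi(t)\|\le2\|S\|^2$.*

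*Proof.* We use the operator monotonicity of the square root: for bounded operators, $0\le C_1\le C_2$ implies $C_1^{1/2}\le C_2^{1/2}$ [8].

The operator $G'$ is injective, so $A'=(G')^{-1/2}$ is positive and self-adjoint, with bounded inverse. Since $R^2\le1$,
$$
(RA^{-1}R)^2=RA^{-1}R^2A^{-1}R\le RA^{-2}R=(A')^{-2}.
$$
Taking square roots gives $RA^{-1}R\le(A')^{-1}$, a case of Hansen's inequality [9]. Equivalently, $\|A^{-1/2}Rx\|\le\|(A')^{-1/2}x\|$ for all $x$. Since $(A')^{-1/2}$ has dense range, there is a contraction $W$ on $\mathcal K$ with $A^{-1/2}R=W(A')^{-1/2}$.

Thus $bR=BW(A')^{-1/2}$. The computation leading to (4) now shows that (8) is the transform of $-BW\sin(tA')W^*B^*$. By uniqueness of Laplace transforms,
$$
\chi(t)=-BW\sin(tA')W^*B^*,
$$
whose norm is at most $\|B\|^2\le2\|S\|^2$. ∎

The second complement bounds the shift from above in terms of the static dielectric operator $1-J\widehat\chi_0(0)J$. It corresponds to the other half of Ostrowski's inequality [6].

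**Proposition 4.** *Let $\kappa=\|1-J\widehat\chi_0(0)J\|_{\mathcal B(L^2)}$. If $\omega_k$ exists and $\sqrt\kappa\,\omega_k<\Omega$, then $\omega'_k$ exists and*
$$
\omega_k<\omega'_k\le\sqrt\kappa\,\omega_k .
$$

*Proof.* By (4), $\kappa=\|1+TT^*\|=1+\|T\|^2$. Put $\nu=\sqrt\kappa\,\omega_k$ and $\mathcal M=\{M_{\omega_k}\le0\}$. By (6), $\dim\mathcal M\ge k$. For $u\in\mathcal M$ and $x=R^{-1}u$, equation (7) gives
$$
\langle x,M'_\nu x\rangle=\|u\|^2+\|Tu\|^2-\kappa\omega_k^2\langle u,Gu\rangle\le\kappa\langle u,M_{\omega_k}u\rangle\le0 .
$$
So $R^{-1}\mathcal M$ meets $\{M'_\nu>0\}$ only in $0$, and hence $\dim\{M'_\nu\le0\}\ge k$. By (11), $\widehat\chi$ has at least $k$ poles in $(0,\nu]$, counted with rank. The lower bound is Theorem 1(ii). ∎
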